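\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Characteristic classes beyond the stable range]{Characteristic classes of $Q$-manifolds beyond the stable range:\\ a pentagonal bound and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\tF}{\widetilde{F}}

\keywords{Q-manifolds, characteristic classes, Gelfand--Fuks cohomology, natural operators}

\begin{document}

\begin{abstract}
The characteristic classes of flat $Q$-manifolds of dimension $m|k$ are governed by the cohomology of the Lie superalgebra of vector fields vanishing to second order at a point. We prove that in every dimension this cohomology is concentrated, in degree $q$, in weights at most $m(3q^2+q)/2+kq$. In dimension $1|0$ this is exactly Goncharova's bound, and quadratic growth is attained in every dimension $m|0$. The main result is a bound of the same form with coefficients in a product of $r$ modules of tensor fields, independent of their types. It makes Gelfand's finiteness conjecture effective and extends it to superspaces. It also shows that the order of a natural $r$-linear differential operator on ordinary manifolds is bounded in terms of $r$ alone.
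\end{abstract}

\maketitle

\section{Introduction}

A \textit{$Q$-manifold} is a supermanifold carrying an odd vector field $Q$ with $[Q,Q]=0$. The Lie derivative along $Q$ is a differential on tensor fields. Some of its cocycles can be written down on all $Q$-manifolds of a given dimension at once, as polynomials in the derivatives of $Q$. Their cohomology classes are the \textit{characteristic classes} of Lyakhovich, Mosman and Sharapov \cite{LMS}. Such a cocycle has a \textit{degree} $q$, the number of factors $Q$, and a \textit{weight} $w$, the number of its lower indices minus the number of upper ones. It contains $q+w$ derivatives in total.

For flat $Q$-manifolds modeled on a superspace $V$, the classification of these classes leads to the homology of the Lie superalgebra $L_1(V)$ of polynomial vector fields without constant and linear terms. Let us recall three situations in which this homology has been studied.

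\begin{ex}
When $\dim V$ is large compared with the degree and the tensor type, a complete list of characteristic classes is given in \cite{LMS}, on the basis of a computation of Fuks \cite{Fu2}; see also \cite{MS}. Only first and second derivatives of $Q$ are needed, so that $w\leq q$.
\end{ex}

\begin{ex}\label{Gon}
Let $\dim V=1|0$. By Goncharova's theorem \cite{Gon}, \cite{Fu1}, for $q\geq1$ the space $H_q(L_1)$ is two-dimensional, with weights $(3q^2\pm q)/2$. We denote the larger of these pentagonal numbers by
$$
\pi(q)=\frac{3q^2+q}{2}\,.
$$
\end{ex}

\begin{ex}
The zeroth homology of $L_1(V)$ with coefficients in a product of $r$ modules of tensor fields describes the $r$-linear differential operators that commute with changes of coordinates. Their classification is a classical problem, surveyed by Kirillov \cite{Kir}. On ordinary manifolds the order of such an operator is at most $1$ for $r=1$ \cite{Rud} and at most $3$ for $r=2$ \cite{Gro}. On the line, Feigin and Fuks classified the skew-symmetric operators \cite{FF2}. They also computed the homology with coefficients in products of density modules under non-resonance conditions \cite{FF1}.
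\end{ex}

The problem in a fixed dimension is left open in \cite{LMS}. For an even space $V$ of dimension greater than one, Gelfand's conjecture \cite{Gel} that $H_q(L_1(V))$ is finite-dimensional was proved only recently, by Feigin, Kanel-Belov and Khoroshkin \cite{FKK}. They deduce it from a Noetherian property of tensor modules. An argument of this kind does not say in which weights the homology lies, and so gives no point at which a search for new classes may stop.

In this paper we show that Goncharova's parabola controls all dimensions. Write $T(U)$ for the module of polynomial tensor fields on $V$ whose type is a finite-dimensional $\gl(V)$-module $U$. We grade it by the polynomial degree.

\begin{thm}\label{main}
Let $\dim V=m|k$, let $q,r\geq0$, and let $U_1,\dots,U_r$ be arbitrary finite-dimensional $\gl(V)$-modules. Then
$$
H_q\big(L_1(V);\,T(U_1)\otimes\cdots\otimes T(U_r)\big)_w=0
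\quad\text{for}\quad
w>m\big(\pi(q+r)-r\big)+k(q+r)\,.
$$
In particular, $H_q(L_1(V))$ is concentrated in weights $w\leq m\pi(q)+kq$.
\end{thm}

Each weight space of the chain complex is finite-dimensional. The theorem therefore gives a new proof of Gelfand's conjecture, valid for superspaces, and reduces the computation of $H_q$ to an explicit finite complex. The bound is attained for $\dim V=1|0$, $r=0$. For every $m\geq2$ we exhibit classes of weight at least $q^2/(2m-2)$ in dimension $m|0$, so the exponent $2$ is optimal in each of these dimensions.

The bound does not involve the modules $U_a$, and no non-resonance condition is imposed. For $q=0$ this implies that a natural $r$-linear differential operator has order at most $r^2(3r-1)/2$, for all tensor types and on ordinary manifolds of all dimensions. We are not aware of an earlier bound depending on $r$ alone.

The theorem locates the homology and does not compute it. We show that for $m\geq2$, $k=0$ the Betti numbers grow exponentially, so a short list like Goncharova's does not exist. We do not know the optimal dependence of the bound on $m$, and we prove no matching lower bound when $k>0$.

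The proof rests on a localization principle: a tensor field that is allowed a pole at the origin cannot interact with the homology sitting at the origin. Locality of this kind goes back to Gelfand and Fuks, and was established in algebraic geometry by Hennion and Kapranov \cite{HK} using factorization algebras. We obtain the version we need from an identity in the enveloping algebra of the Witt algebra. Apart from standard homological algebra, the only result used in the proof of Theorem \ref{main} is Goncharova's theorem.

In Sec.~2 we recall the classifying complex. The localization principle is proved in Sec.~3 and applied in Sec.~4 to arbitrary densities on the line. In Sec.~5 we pass to arbitrary dimension, through a product of one-variable subalgebras as in \cite{FKK}. Sec.~6 contains the lower bounds. In Sec.~7 we return to characteristic classes and natural operators. An auxiliary lemma is proved in the Appendix.

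\subsection*{Terminology and notation}
The ground field is $\C$; real statements follow by complexification. Exterior powers of superspaces are understood in the graded sense. All chain complexes are graded by weight, and a subscript $w$ denotes the part of weight $w$. Cochains are finite sums of linear functionals on weight spaces of chains, and a functional on the chains of weight $w$ is said to have weight $w$. Thus homology and cohomology vanish in the same weights. The function $\pi$ is increasing on the nonnegative integers, and
\begin{equation}\label{super}
\pi(a)+\pi(b)\leq\pi(a+b)\qquad (a,b\geq0)\,.
\end{equation}

\section{The classifying complex}

Let $z^i$ be linear coordinates on $V$. We denote the even ones by $x_1,\dots,x_m$ and the odd ones by $\theta_1,\dots,\theta_k$. Let $W(V)$ be the Lie superalgebra of polynomial vector fields. A field with homogeneous coefficients of degree $j+1$ has weight $j$, and $L_d(V)$ is spanned by the fields of weight at least $d$. Thus $L_0(V)=\gl(V)\ltimes L_1(V)$.

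For a finite-dimensional $\gl(V)$-module $U$ put $T(U)=\C[V]\otimes U$. A field $\xi=\xi^i\partial_i$ acts by the Lie derivative
\begin{equation}\label{Lie}
\xi(f\otimes u)=\xi(f)\otimes u+\sum_{i,j}\pm(\partial_j\xi^i)f\otimes E^j_iu\,,
\end{equation}
where $E^j_i$ is the action of $z^j\partial_i$ on $U$ and the signs are the usual Koszul signs. The weight of $f\otimes u$ is the degree of $f$, whatever $U$ is. The adjoint module $W(V)$ is a module of this kind, with all weights lowered by one.

Consider a $Q$-manifold of dimension $m|k$ with a flat symmetric connection. In an affine chart, the Taylor series of $Q$ at a point, with the constant term removed, can be substituted into any cochain $c\in C^q(L_0(V);U)$. The result is a local tensor field $c(Q)$ of type $U$. By \cite[Sec.~4]{LMS}, this substitution takes the Chevalley--Eilenberg differential to the Lie derivative along $Q$.

Affine charts are glued by maps whose linear parts lie in the reductive group $G=GL_m\times GL_k$. Hence $c(Q)$ is globally defined when $c$ is $G$-invariant. The classifying complex of \cite{LMS} is the subcomplex of cochains invariant under the whole supergroup $GL(V)$.

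\begin{lem}\label{red}
Let $U$ be the space of tensors with $a$ lower and $b$ upper indices, and put $w=a-b$. If $H_j(L_1(V))_w=0$ for all $j\leq q$, then every $G$-invariant cocycle in $C^q(L_0(V);U)$ is the coboundary of a $G$-invariant cochain.
\end{lem}

\begin{proof}
The Hochschild--Serre spectral sequence of the ideal $L_1(V)$ has the terms $H^i(\gl(V);H^j(L_1(V))\otimes U)$. The Euler field is central in $\gl(V)$ and acts on $H^j(L_1(V))_{w'}\otimes U$ by the scalar $w-w'$. So only $w'=w$ contributes, and $H^q(L_0(V);U)=0$. Since $G$ is reductive and acts locally finitely on cochains, taking $G$-invariants is exact.
\end{proof}

\section{Laurent densities}

Let $\fw$ be the Witt algebra, with basis $e_j=t^{j+1}\partial_t$, $j\in\mathbb{Z}$. For $d\geq-1$ let $L_d\subset\fw$ be spanned by the $e_j$ with $j\geq d$. For $\lambda\in\C$ the module of Laurent densities $\tF_\lambda=\C[t,t^{-1}](dt)^\lambda$ is given by
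$$
e_j\,t^n=\big(n+\lambda(j+1)\big)\,t^{n+j}\,.
$$
Here $e_j$ has weight $j$ and $t^n$ has weight $n$. Up to a shift of weights, the adjoint module $\fw$ is $\tF_{-1}$.

Introduce the generating series $e(z)=\sum_j e_jz^{-j}$.

\begin{lem}\label{ident}
On a tensor product of $p$ modules of Laurent densities,
\begin{equation}\label{id}
\prod_{0\leq i<j\leq p}(z_i-z_j)^3\;e(z_0)e(z_1)\cdots e(z_p)=0\,.
\end{equation}
\end{lem}

\begin{proof}
On a single module $\tF_\lambda$ we have
$$
e_ie_j\,t^n=\big(n+j+\lambda(i+1)\big)\big(n+\lambda(j+1)\big)\,t^{n+i+j}\,.
$$
For fixed $i+j$ the coefficient is a polynomial of degree at most two in $j$. Its third difference vanishes, which means that $(z-z')^3e(z)e(z')=0$.

On the tensor product, expand each $e(z_i)$ as a sum of $p$ series, one for each factor. In every resulting term at least two of the $p+1$ series act on the same factor. Choose two of them with no series acting on that factor in between. Series acting on different factors commute, so the chosen two can be placed side by side. The term is then killed by the corresponding $(z_i-z_j)^3$.
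\end{proof}

The one-factor identity is an instance of the differentiator identities of Billig and Futorny \cite{BF}. Each coefficient of (\ref{id}) is an element of the enveloping algebra of $\fw$, and reversing the order of the factors gives the same identity. Therefore (\ref{id}) passes to subquotients and to dual modules.

The next lemma uses a cancellation argument familiar from the theory of vertex algebras.

\begin{lem}\label{triv}
Let $X$ be a $\fw$-module on which $e_0$ is diagonalizable and (\ref{id}) holds for some $p$. Suppose that every $v\in X$ is killed by $e_j$ for all sufficiently large $j$. Then $\fw$ acts on $X$ by zero.
\end{lem}

\begin{proof}
By the last assumption, $e(z_0)\cdots e(z_p)v$ belongs to the space of iterated Laurent series $X((z_0))\cdots((z_p))$. This is a vector space over the field $\C((z_0))\cdots((z_p))$, so the polynomial factor in (\ref{id}) can be cancelled. In particular $e_0^{p+1}v=0$, and hence $e_0$ acts by zero. Then so does $e_j=j^{-1}[e_0,e_j]$ for every $j\neq0$.
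\end{proof}

For the rest of this section fix
$$
M=\tF_{\lambda_1}\otimes\cdots\otimes\tF_{\lambda_r}\,,\qquad \lambda=\lambda_1+\cdots+\lambda_r\,.
$$
On the chains of weight $w$ with coefficients in $M$, the element $e_0$ acts by the scalar $w+\lambda$. For a graded subalgebra $\mathfrak{k}\subset\fw$ let $C^\bullet(\mathfrak{k};M^*)$ be the cochain complex dual to $\Lambda^\bullet\mathfrak{k}\otimes M$. Using the restriction maps, define
$$
X^b=\varinjlim_N H^b(L_N;M^*)\,.
$$

\begin{prop}\label{loc}
The spaces $X^b$ are concentrated in weight $-\lambda$; in particular, they vanish unless $\lambda$ is an integer. For every $d\geq-1$ there is a first quadrant spectral sequence, compatible with weights,
\begin{equation}\label{ss}
E_2^{a,b}=H^a(L_d)\otimes X^b\ \Longrightarrow\ H^{a+b}(L_d;M^*)\,.
\end{equation}
\end{prop}

\begin{proof}
The complex $\varinjlim C^\bullet(L_N;M^*)$ is the quotient of $C^\bullet(\fw;M^*)$ by the cochains whose restriction to some $L_N$ vanishes. These cochains form a $\fw$-submodule, because $[e_j,L_{N+|j|}]\subset L_N$. So $X^b$ is a $\fw$-module, and it is a subquotient of the dual of $\Lambda^b\fw\otimes M$. By Lemma \ref{ident} it satisfies (\ref{id}) with $p=b+r$.

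Any class in $X^b$ is represented by a cocycle of some $L_N$. By Cartan's homotopy formula it is killed by all $e_j$ with $j\geq N$. Lemma \ref{triv} now shows that $\fw$ acts trivially on $X^b$. The vanishing of $e_0$ gives the first assertion.

For $N>\max(d,0)$ consider the Hochschild--Serre spectral sequence of the subalgebra $L_N\subset L_d$ \cite{HS}. Its first term is
$$
H^b\big(L_N;\Lambda^a(L_d/L_N)^*\otimes M^*\big)\,.
$$
The underlying filtrations of $C^\bullet(L_d;M^*)$ increase with $N$ and have a fixed finite length in each degree. We may therefore pass to the direct limit of these spectral sequences. The space $L_d/L_N$ is finite-dimensional, and $L_{N'}$ acts on it trivially for $N'>N$. Hence the limit has the first term
$$
E_1^{a,b}=\varinjlim_N\Lambda^a(L_d/L_N)^*\otimes X^b=C^a(L_d)\otimes X^b\,.
$$
The first differential is the Chevalley--Eilenberg differential of $L_d$ with coefficients in the module $X^b$. This module is trivial, which gives (\ref{ss}).
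\end{proof}

\begin{cor}\label{loccor}
Suppose that $H_j(L_1;M)_w\neq0$. Then $\lambda$ is an integer, and there are $a,b\geq0$ such that
$$
a+b\leq j\,,\qquad w+\lambda\leq\pi(a)\,,\qquad H_b(L_{-1};M)\neq0\,.
$$
\end{cor}

\begin{proof}
By (\ref{ss}) with $d=1$, there is an $a\leq j$ such that $X^{j-a}\neq0$ and $H^a(L_1)_{w+\lambda}\neq0$. Goncharova's theorem gives $w+\lambda\leq\pi(a)$. Let $b\leq j-a$ be the smallest index with $X^b\neq0$. In (\ref{ss}) with $d=-1$ all rows below the $b$th vanish, so $E_2^{0,b}=X^b$ survives. Thus $H^b(L_{-1};M^*)\neq0$.
\end{proof}

\section{Polynomial densities on the line}

Let $F_\lambda\subset\tF_\lambda$ be the span of the $t^n$ with $n\geq0$. We have an exact sequence of $L_{-1}$-modules
\begin{equation}\label{polar}
0\longrightarrow F_\lambda\longrightarrow\tF_\lambda\longrightarrow P_\lambda\longrightarrow0\,,
\end{equation}
where $P_\lambda$ is the module of polar parts.

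As an $L_1$-module, $P_\lambda$ is an increasing union of finite-dimensional submodules. Each of them is filtered by trivial modules of weights at most $-1$. Homology commutes with direct limits, so for any graded $L_1$-module $N$
\begin{equation}\label{drop}
H_j(L_1;N\otimes P_\lambda)_w\neq0\quad\Longrightarrow\quad H_j(L_1;N)_{w'}\neq0\ \text{ for some } w'\geq w+1\,.
\end{equation}

\begin{thm}\label{line}
For all $\lambda_1,\dots,\lambda_r\in\C$,
$$
H_i(L_1;F_{\lambda_1}\otimes\cdots\otimes F_{\lambda_r})_w=0\qquad\text{for}\quad w>\pi(i+r)-r\,.
$$
\end{thm}

\begin{proof}
We use induction on $r$, the case $r=0$ being Goncharova's theorem. Suppose that the homology in question is nonzero in weight $w$. For a subset $I\subset\{1,\dots,r\}$ write $\tF_I=\bigotimes_{a\in I}\tF_{\lambda_a}$ and $\lambda_I=\sum_{a\in I}\lambda_a$.

\textit{Step 1.} For any graded $L_1$-module $N$, the sequence (\ref{polar}) gives an exact sequence
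$$
H_{j+1}(L_1;N\otimes P_\lambda)\longrightarrow H_j(L_1;N\otimes F_\lambda)\longrightarrow H_j(L_1;N\otimes\tF_\lambda)\,.
$$
So, keeping the homology nonzero in weight $w$, we can replace each factor $F_{\lambda_a}$ in turn either by $\tF_{\lambda_a}$ or by $P_{\lambda_a}$. In the second case the homological degree goes up by one. We then remove the polar factors by (\ref{drop}). This yields a subset $I$, of cardinality $s$ say, such that
$$
H_{i+r-s}(L_1;\tF_I)_{w'}\neq0\qquad\text{for some}\quad w'\geq w+r-s\,.
$$

\textit{Step 2.} By Corollary \ref{loccor}, $\lambda_I$ is an integer, and there are $a,b\geq0$ with
\begin{equation}\label{ab}
a+b\leq i+r-s\,,\qquad w'\leq\pi(a)-\lambda_I\,,\qquad H_b(L_{-1};\tF_I)\neq0\,.
\end{equation}

\textit{Step 3.} We claim that
\begin{equation}\label{lam}
-\lambda_I\leq\pi(b+s)-s\,.
\end{equation}
This is clear for $s=0$, so let $s\geq1$. By (\ref{polar}), the module $\tF_I$ has a finite filtration whose quotients are products of $s$ factors, each equal to $F_{\lambda_c}$ or $P_{\lambda_c}$, $c\in I$. For one of these products the $b$th homology of $L_{-1}$ is nonzero.

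Remove one factor from this product, choosing a polar factor if there is one. Let $\mu$ be the parameter of the removed factor and let $N$ be the product of the remaining $s-1$ factors. By Lemma \ref{shap} of the Appendix, the homology of $L_0$ with coefficients in $\C_{\mu-1}\otimes N$ is nonzero in degree $b$ or $b-1$. Here $\C_{\mu-1}$ is the one-dimensional module on which $e_0$ acts by $\mu-1$.

By the spectral sequence of the ideal $L_1\subset L_0$, it follows that $e_0$ has the eigenvalue $1-\mu$ on $H_{b'}(L_1;N)$ for some $b'\leq b$. On the part of weight $w''$ this element acts by $w''+\lambda_I-\mu$. Hence
$$
H_{b'}(L_1;N)_{1-\lambda_I}\neq0\,.
$$
Suppose that $N$ has $u$ factors of type $F$ and $s-1-u$ polar ones. Remove the latter by (\ref{drop}) and apply the induction hypothesis, which is available since $u<r$. We get
$$
1-\lambda_I+(s-1-u)\leq\pi(b'+u)-u\,,
$$
and (\ref{lam}) follows.

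Combining (\ref{ab}), (\ref{lam}) and (\ref{super}), we find
$$
w\leq w'-(r-s)\leq\pi(a)+\pi(b+s)-r\leq\pi(i+r)-r\,.\qedhere
$$
\end{proof}

\begin{rem}
Steps 1 and 2 alone give a bound that depends on the parameters $\lambda_a$. Step 3 removes this dependence. It uses the fact that densities on the line are modules over translations as well.
\end{rem}

\section{Arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\g=L_1(V)$ and $M=T(U_1)\otimes\cdots\otimes T(U_r)$. Let $\fa\subset\g$ be spanned by the fields $x_l^{j+1}\partial/\partial x_l$ with $j\geq1$ and $1\leq l\leq m$. This is a direct sum of $m$ copies of $L_1$. Suppose that $H_q(\g;M)_w\neq0$.

\textit{Reduction to $\fa$.} Form the semidirect product $\fa\ltimes\g$ for the adjoint action. The map $(\alpha,\xi)\mapsto\alpha+\xi$ is a homomorphism $\fa\ltimes\g\to\g$, left inverse to the inclusion of $\g$. Regard $M$ as an $\fa\ltimes\g$-module through this map. Then $H_q(\g;M)$ embeds in $H_q(\fa\ltimes\g;M)$.

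The chain complex of $\fa\ltimes\g$ is a bicomplex whose rows are the chain complexes of $\fa$ with coefficients in $\Lambda^s\g\otimes M$. Since $\Lambda^s\g$ is a direct summand of $\g^{\otimes s}$, there are $i,s\geq 0$ with
$$
H_i(\fa;\g^{\otimes s}\otimes M)_w\neq0\,,\qquad i+s=q\,.
$$

\textit{Reduction to tensor fields.} Apply to each factor $\g$ the exact sequence
$$
0\longrightarrow\g\longrightarrow W(V)\longrightarrow W(V)/\g\longrightarrow0\,.
$$
The last module is finite-dimensional and is filtered by trivial $\fa$-modules of weights $-1$ and $0$. Arguing as in Step 1 above, we obtain $p\leq s$ and $w'\geq w$ such that
\begin{equation}\label{tens}
H_{i+p}\big(\fa;W(V)^{\otimes(s-p)}\otimes M\big)_{w'}\neq0\,.
\end{equation}
The coefficient module is a product of $R=s-p+r$ modules of tensor fields, with weights lowered by $s-p$. Notice that
$$
i+p+R=q+r\,,\qquad r\leq R\leq q+r\,.
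$$

\textit{Separation of variables.} By (\ref{Lie}), the action of $\fa$ on $T(U)$ involves only the commuting operators $E^l_l$ on $U$ that correspond to the even coordinates. Bring them to triangular form. Then $T(U)$ acquires a finite filtration by graded $\fa$-submodules with quotients
$$
F_{\lambda_1}\boxtimes\cdots\boxtimes F_{\lambda_m}\otimes\Lambda[\theta_1,\dots,\theta_k]\,.
$$
Here the $l$th copy of $L_1$ acts on the $l$th factor only, and the exterior algebra is a trivial module with weights between $0$ and $k$.

Apply this filtration to all $R$ factors in (\ref{tens}), and use the K\"unneth formula and Theorem \ref{line}. For some $i_1+\cdots+i_m=i+p$ we get
$$
w\leq w'\leq\sum_{l=1}^m\big(\pi(i_l+R)-R\big)+kR\leq m\big(\pi(q+r)-r\big)+k(q+r)\,.\qedhere
$$
\end{proof}

For trivial coefficients the same argument bounds each even direction separately. The resulting estimate stops growing with $m$ once $m\geq q$.

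\begin{cor}\label{dimfree}
Every eigenvalue of $x_l\partial/\partial x_l$ on $H_q(L_1(V))$ is at most $\frac32q(q+1)$. Consequently $H_q(L_1(V))$ is concentrated in weights
$$
w\leq\tfrac32\min(m,q)\,q(q+1)+kq\,.
$$
\end{cor}

\begin{proof}
Repeat the proof above with $\fa$ replaced by its $l$th summand, grading everything by the eigenvalues of $x_l\partial/\partial x_l$. On $W(V)/\g$ these eigenvalues are at most $1$. The module $W(V)$ is a direct sum of copies of $F_0$ and $F_{-1}$, on which the eigenvalue does not exceed the degree in $x_l$. This gives the bound $\pi(q)+q=\frac32q(q+1)$.

As a $GL_m$-module, $\Lambda^q\g$ embeds in a sum of products of $q$ symmetric powers of $\langle x_1,\dots,x_m\rangle$ with tensor powers of the dual space. By Pieri's rule, the highest weight of any constituent has at most $\min(m,q)$ positive entries. Each odd coordinate contributes at most $q$ to $w$.
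\end{proof}

\begin{rem}
Gelfand's conjecture concerns all the algebras $L_d(V)$, $d\geq1$, and the proof covers them too. The weights of $H_n(L_d)$ are at most $\pi_d(n)=2dn+\frac32n(n-1)$ \cite{Gon}, \cite{Wei}. Use (\ref{ss}) for $L_d$ in Steps 1 and 2 and keep Step 3 unchanged. Since $\pi_d(a)+\pi(c)\leq\pi_d(a+c)$, Theorem \ref{line} holds for $L_d$ with $\pi_d$ in place of $\pi$. The weights of $W(V)/L_d(V)$ are at most $d-1$. So Theorem \ref{main} holds for $L_d(V)$ with the bound
$$
m\big(\pi_d(q+r)-r\big)+k(q+r)+(d-1)q\,.
$$
\end{rem}

\section{Lower bounds}

In this section $V$ is even, of dimension $m\geq2$, and $\g=L_1(V)$. The first construction imitates the cycles in Kostant's theorem on the homology of nilpotent radicals \cite{Kos}.

\begin{thm}\label{lower}
For every $q\geq1$ the space $H_q(\g)$ contains a nonzero class of weight
$$
\sum_{i=1}^q\Big\lceil\frac{i}{m-1}\Big\rceil\ \geq\ \frac{q^2}{2(m-1)}\,.
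$$
\end{thm}

\begin{proof}
List the fields $x_1^j\,\partial/\partial x_l$, with $j\geq2$ and $2\leq l\leq m$, in order of nondecreasing $j$ as $\xi_1,\xi_2,\dots$. Then $\xi_i$ has weight $\lceil i/(m-1)\rceil$. These fields commute, so $\xi_1\wedge\cdots\wedge\xi_q$ is a cycle.

The remaining monomial fields span the subalgebra of $\g$ tangent to the $x_1$-axis. Hence, if the bracket of two monomial fields has a component along $\xi_i$, then one of the two is some $\xi_{i'}$. All weights in $\g$ are positive, so $\xi_{i'}$ has smaller weight than $\xi_i$, and $i'<i$.

In terms of the dual basis, this says that the coboundary of $\xi_i^*$ lies in the ideal generated by $\xi_1^*,\dots,\xi_{i-1}^*$. Therefore $\xi_1^*\wedge\cdots\wedge\xi_q^*$ is a cocycle. It takes a nonzero value on our cycle.
\end{proof}

Together with Goncharova's theorem and Theorem \ref{main}, this determines the order of growth of the top weight.

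\begin{cor}
For each fixed $m\geq1$, the largest weight in $H_q(L_1(\C^m))$ lies between two positive constant multiples of $q^2$.
\end{cor}

We do not know whether the classes of Theorem \ref{lower} have the largest possible weight. They account for only a small part of the homology.

\begin{prop}
For $m\geq2$ there are $c,C>0$ such that for all large $q$
$$
e^{cq}\leq\sum_{j\leq q}\dim H_j(\g)\leq e^{Cq\log q}\,.
$$
\end{prop}

\begin{proof}
By Theorem \ref{main}, only vector fields of weight $O(q^2)$ are involved in the homology of degree at most $q$. They span a space of dimension $O(q^{2m})$, which gives the upper bound.

Let $d_n=m\binom{m+n}{m-1}$ be the dimension of the part of $\g$ of weight $n$. For $\operatorname{Re}s>0$ the Euler characteristic is
$$
\chi(s)=\sum_{j,w}(-1)^j\dim H_j(\g)_w\,e^{-ws}=\prod_{n\geq1}(1-e^{-ns})^{d_n}\,.
$$
In any sector $|\arg u|\leq\phi<90^\circ$ the sum $\sum_n d_ne^{-nu}$ is $O(|u|^{-m})$, and it is asymptotic to $mu^{-m}$ as $u\to0$. Expanding the logarithms and using dominated convergence, we get $s^m\log\chi(s)\to-m\zeta(m+1)$ as $s\to0$ in the sector.

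Since $m\geq2$, there is a ray in the open right half-plane on which $\operatorname{Re}s^{-m}<0$. Taking $s$ on this ray and $\sigma=\operatorname{Re}s$ small, we obtain, for some $c'>0$,
$$
\sum_{j,w}\dim H_j(\g)_w\,e^{-w\sigma}\geq\exp(c'\sigma^{-m})\,.
$$
Bounding homology by chains, we see that the terms with $j>A\sigma^{-m}$ contribute at most
$$
\exp(-A\sigma^{-m})\prod_{n\geq1}(1+e^{1-n\sigma})^{d_n}\,.
$$
This is at most $1$ if the constant $A$ is large enough. It remains to choose $\sigma$ so that $A\sigma^{-m}=q$.
\end{proof}

\section{Applications and interpretations}

\subsection{Characteristic classes}
Theorem \ref{main} and Lemma \ref{red} give the following replacement for the inequality $w\leq q$ of the stable range.

\begin{cor}
Let $c$ be a cocycle of degree $q$ in the classifying complex of dimension $m|k$, with $a$ lower and $b$ upper indices. If
$$
a-b>m\,\frac{3q^2+q}{2}+kq\,,
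$$
then the characteristic class $[c(Q)]$ vanishes on every flat $Q$-manifold of dimension $m|k$.
\end{cor}

Thus a cocycle of degree $q$ that defines a nontrivial characteristic class contains at most $m\pi(q)+(k+1)q$ derivatives of $Q$, whatever its tensor type. When $m=0$ or $k=0$, the group $G$ is all of $GL(V)$, and the corresponding cohomology groups of the classifying complex vanish. In the mixed case we only assert that the primitive is $G$-invariant, which suffices to make it a global tensor field.

\subsection{Natural operators}
Consider an $r$-linear differential operator that acts on tensor fields of types $U_1,\dots,U_r$, takes values in tensor fields of type $U_0$, and commutes with all Lie derivatives. Arbitrary tensor densities are allowed. By translation invariance, the operator is determined by its value at the origin, which is a linear map
$$
\Phi:\ M=T(U_1)\otimes\cdots\otimes T(U_r)\longrightarrow U_0\,.
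$$
The algebra $L_1(V)$ acts trivially on the fiber at the origin, so $\Phi$ vanishes on $L_1(V)M$. The \textit{order} of the operator, that is, the total number of derivatives, is the largest weight on which $\Phi$ is nonzero.

\begin{thm}\label{nat}
In dimension $m|k$, every natural $r$-linear differential operator has order at most
$$
\min(m,r)\,\frac{3r^2-r}{2}+kr\,.
$$
In particular, on ordinary manifolds the order is at most $r^2(3r-1)/2$, independently of the dimension and of the types of the fields.
\end{thm}

\begin{proof}
Put $\beta=\pi(r)-r=(3r^2-r)/2$. Let $K\subset\C[V]^{\otimes r}$ consist of those $f$ for which $f\otimes u\in L_1(V)M$ for all $u\in U_1\otimes\cdots\otimes U_r$. The subspace $L_1(V)M$ is $\gl_m$-invariant, and hence so is $K$.

Grade $M$ by the total degree in the $r$ copies of $x_1$, and restrict it to the first summand of $\fa$. As in Sec.~5, it has a finite graded filtration whose quotients are direct sums of products $F_{\lambda_1}\otimes\cdots\otimes F_{\lambda_r}$. By Theorem \ref{line} with $i=0$, the space $K$ contains every $f$ that is homogeneous in $x_1$ of degree greater than $\beta$.

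Now take an irreducible $\gl_m$-submodule of $\C[x_1,\dots,x_m]^{\otimes r}$ of degree greater than $\min(m,r)\beta$. Its highest weight has at most $\min(m,r)$ nonzero entries, so the first entry exceeds $\beta$. The product of this submodule with any monomial in the odd variables therefore meets $K$ nontrivially, and so lies in $K$. The odd variables contribute at most $kr$ to the weight.
\end{proof}

On the line the bound is $(3r^2-r)/2$. Its order of growth is optimal, because the Wronskian of the derivatives of $r$ functions is a natural operator of order $r(r+1)/2$.

\appendix
\section{Two forms of Shapiro's lemma}

\begin{lem}\label{shap}
Let $N$ be a tensor product of modules of the types $F$ and $P$, and let $\mu\in\C$. Then
$$
H_j(L_{-1};P_\mu\otimes N)\cong H_j(L_0;\C_{\mu-1}\otimes N)\,.
$$
If all factors of $N$ are of type $F$, then also
$$
H_j(L_{-1};F_\mu\otimes N)\cong H_{j-1}(L_0;\C_{\mu-1}\otimes N)\,.
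$$
\end{lem}

\begin{proof}
The element $t^{-1}\in P_\mu$ is killed by $L_1$ and has $e_0$-eigenvalue $\mu-1$. It generates $P_\mu$ freely over $\C[e_{-1}]$. Thus $P_\mu$ is induced from $\C_{\mu-1}$, and the first isomorphism is Shapiro's lemma.

For the second, write the chain complex as
$$
\big(\Lambda^\bullet L_0\otimes F_\mu\otimes N\big)\ \oplus\ \big(e_{-1}\wedge\Lambda^\bullet L_0\otimes F_\mu\otimes N\big)\,.
$$
The first summand is a subcomplex. The quotient by it is the shifted chain complex of $L_0$ with coefficients in $(L_{-1}/L_0)\otimes F_\mu\otimes N$. Passing further from $F_\mu$ to $F_\mu/tF_\mu$, we obtain a surjective chain map onto the shifted chain complex of $L_0$ with coefficients in $\C_{\mu-1}\otimes N$. Its kernel is
$$
\big(\Lambda^\bullet L_0\otimes F_\mu\otimes N\big)\ \oplus\ \big(e_{-1}\wedge\Lambda^\bullet L_0\otimes tF_\mu\otimes N\big)\,.
$$

Give a chain containing $t^n\in F_\mu$ the filtration degree $n$ in the first summand and $n-1$ in the second. The differential does not lower this degree. The filtration is finite in each weight, because the weight spaces of the chain complex are finite-dimensional.

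In the associated graded complex, the component of the differential from the second summand to the first is induced by $\partial_t:tF_\mu\to F_\mu$, which is bijective. So the graded complex is the cone of an isomorphism, and the kernel is acyclic.
\end{proof}

\end{document}
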